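\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newenvironment{demo}[1]{\medskip\noindent{\em #1.}\enspace}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Stability of the bundles of invariant jet differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every reparametrization-invariant jet differential is the initial term of a linear combination of iterated integrals. We deduce that the Demailly--Semple bundle of order $k$ and weight $m$ stops growing with $k$ precisely when $m\le 2k$, and we decompose it into Schur bundles in this range, in every dimension.
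\end{abstract}

\section{Introduction}

Demailly \cite{Dem}, refining a construction of Green and Griffiths \cite{GG}, introduced the bundles $E_{k,m}T_X^*$ of invariant jet differentials of order $k$ and weight $m$ on a complex manifold $X$. Their sections supply the differential equations used in the study of entire curves. He singled out the decomposition of these bundles into Schur bundles as a major unsolved problem, and settled it for $k\le2$. Rousseau \cite{Rou} treated $k=3$, and Merker \cite{Me1,Me2} treated $k=4$, as well as $k=5$ on surfaces. The difficulty is that the reparametrization group is not reductive. Many invariants can be built by bracketing, or as minors of a matrix \cite{BK}, but Merker found that brackets are insufficient already in order five. He gave an algorithm which runs through the invariants of a given order and dimension, and raised the question of a uniform process producing all of them \cite[\S1]{Me2}.

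In this paper, we give such a process, valid for all orders and all dimensions. We use it to find the exact range in which $E_{k,m}T_X^*$ is independent of $k$, and to solve Demailly's problem throughout that range.

The process is integration. An iterated integral along a short arc does not depend on the parametrization, so the first nonzero Taylor coefficient of a combination of iterated integrals is an invariant. We first show that every invariant arises in this way (see Theorem~\ref{main}). The proof gives a formula for a basis of the invariants in dimension $n$, indexed by the words in $n$ letters. By contrast, no finite list of differential operations such as the bracket can generate all the invariants (see Corollary~\ref{process}).

From the integral representation we derive that an invariant of weight $m$ involves no derivative of order greater than $(m+1)/2$. Consequently $E_{k,m}T_X^*$ is stable for $m\le2k$, and this range is sharp (see Theorem~\ref{stable}). In the stable range, the multiplicity of the Schur bundle $\Gamma^\lambda T_X^*$ is the number of standard tableaux of shape $\lambda$ and major index $m-|\lambda|$. On a surface, the rank of the bundle is the number of partitions of $m+1$. The stable invariants form a ring, which we identify with an associated graded ring of the shuffle algebra. For $m>2k$ we obtain only bounds, so Demailly's problem is not solved there. We also do not address finite generation in a fixed order.

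The closest earlier work concerns the rational Steenrod algebra. When no bound is put on the order, the multilinear invariants are dual to the quotient in Wood's rational hit conjecture \cite{Woo,HT}. That conjecture was recently proved by Dotsenko \cite{Dot} by means of twisted logarithmic de Rham complexes; see also Feigin and Fuchs \cite{FF}. The multiplicities in unbounded order (Corollary~\ref{character}) are the Schur--Weyl translation of its graded form, and we claim no priority for them. What is new here, as far as we know, is the description by iterated integrals, the stability theorem, and the resulting decomposition in finite order. Our straightening argument is modeled on the descent monomials of Garsia and Stanton \cite{GS}. The bound $m\le2k$ has a counterpart in numerical analysis, where Iserles and N{\o}rsett \cite{IN} showed that $k$ Gauss nodes evaluate the Magnus expansion to order $2k$.

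Sect.~\ref{general} fixes notation and recalls three classical facts. Sect.~\ref{lemmas} contains lemmas on reparametrizations and iterated integrals. Sect.~\ref{initial} constructs all the invariants, and Sect.~\ref{stability} proves the stability theorem. The ring structure is the subject of Sect.~\ref{ring}.

\medskip\noindent
{\bf Conventions:} Throughout, $V=\C^n$ with $n\ge2$, and $k\ge1$. We write $\N$ for the positive integers and $[r]=\{1,\ldots,r\}$. For $a\in\N^r$ and $I\subset[r]$, put $a_I=\sum_{i\in I}a_i$ and $|a|=a_{[r]}$, and let $1_I$ be the indicator vector of $I$. The group $\Z^2$ is ordered lexicographically. We write $p(N)$ for the number of partitions of $N$, and $(q)_r=(1-q)\cdots(1-q^r)$.

\section{Generalities}\label{general}

Only finite jets will matter, so by a {\em curve} we mean a polynomial map $f:\C\to V$ with $f(0)=0$. A {\em reparametrization} is a polynomial $\phi$ with $\phi(0)=0$ and $\phi'(0)\ne0$. We use the coordinates $x_{a,i}$ defined by
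\[
f_i'(t)=\sum_{a\ge1}x_{a,i}\,t^{a-1},\qquad i\in[n].
\]
The variable $x_{a,i}$ has {\em degree} $1$ and {\em weight} $a$. The {\em order} of a polynomial in these variables is the largest $a$ such that some $x_{a,i}$ occurs in it.

\begin{definition}\rm
\begin{enumerate}
\item[(i)] A polynomial $P$, homogeneous of weight $m$, is an {\em invariant} if $P(f\circ\phi)=\phi'(0)^mP(f)$ for all curves $f$ and reparametrizations $\phi$.
\item[(ii)] The space of invariants of weight $m$ is denoted by $E_{\infty,m}$, and the subspace of those of order at most $k$ by $E_{k,m}$. A superscript $r$ indicates the part of degree $r$.
\end{enumerate}
\end{definition}

The map $f\mapsto f\circ\phi$ is linear and commutes with $GL(V)$. Hence $E_{k,m}$ is the direct sum of the $GL(V)$-modules $E^r_{k,m}$, and likewise for $E_{\infty,m}$.

Let $X$ be a complex manifold of dimension $n$. A chart centered at a point identifies the fiber of $E_{k,m}T_X^*$ at that point with $E_{k,m}$. A change of chart acts on each vector $(x_{a,i})_i$ by its Jacobian matrix, up to terms of degree at least two. Therefore the subspaces $\bigoplus_{s\ge r}E^s_{k,m}$ glue to a filtration by subbundles. The associated graded bundle $\Gr E_{k,m}T_X^*$ is the bundle attached to $T_X$ by the $GL(V)$-module $E_{k,m}$. Demailly's problem is to decompose this module.

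For $a\in\N^r$ and a word $w\in[n]^r$, put $x_{a;w}=x_{a_1,w_1}\cdots x_{a_r,w_r}$. A polynomial $P$ of degree $r$ has a unique expression
\begin{equation}\label{array}
P=\sum_{a,w}c_P(a;w)\,x_{a;w}
\end{equation}
in which $c_P(a;w)$ is unchanged by simultaneous permutations of $a$ and $w$. The number $c_P(a;w)$ is a positive multiple of the coefficient of the monomial $x_{a;w}$ in $P$.

\begin{definition}\rm
Let $w\in[n]^r$. For $1\le j<r$, put $\epsilon_j=1$ if $w_j>w_{j+1}$, and $\epsilon_j=0$ otherwise.
\begin{enumerate}
\item[(i)] Put $\maj(w)=\sum_jj\epsilon_j$ and $m(w)=r+\maj(w)$.
\item[(ii)] The pair $(a;w)$ is {\em ordered} if
\begin{equation}\label{ordered}
a_j-a_{j+1}\ge\epsilon_j\quad(1\le j<r),\qquad a_r\ge1.
\end{equation}
When all these inequalities are equalities, we call $x_{a;w}$ a {\em standard monomial} and denote it by $x^w$. The empty word gives the standard monomial $1$.
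\item[(iii)] The {\em level} of a monomial is
\[
\ell(x_{a;w})=\Bigl(\sum_ja_j^2,\ -\sum_ja_jw_j\Bigr)\in\Z^2.
\]
\end{enumerate}
\end{definition}

For $a\in\N^r$, condition (\ref{ordered}) says that the pairs $(a_j,-w_j)$ decrease weakly. So each monomial comes from exactly one ordered pair, and distinct words give distinct standard monomials. The weight of $x^w$ is $m(w)$. The level is additive on products of monomials.

\begin{definition}\rm
Let $\W=\bigoplus_r\W_r$, where $\W_r$ is the vector space with basis $[n]^r$.
\begin{enumerate}
\item[(i)] The {\em iterated integrals} of Chen \cite{Che} are given by $I_\emptyset=1$ and
\[
I_{ui}(f;T)=\int_0^TI_u(f;t)\,f_i'(t)\,dt
\]
for a word $u$ and a letter $i$. We define $I_\omega$ for $\omega\in\W$ by linearity, and write $I_\omega(f;T)=\sum_mI_{\omega,m}(f)\,T^m$.
\item[(ii)] Let $\nu(\omega)$ be the least $m$ for which the polynomial $I_{\omega,m}$ is nonzero, with $\nu(\omega)=\infty$ if there is no such $m$. If $\nu(\omega)$ is finite, the {\em initial term} of $\omega$ is $\ini(\omega)=I_{\omega,\nu(\omega)}$.
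\end{enumerate}
\end{definition}

Integrating term by term, we find for $u\in[n]^r$ that
\begin{equation}\label{expand}
I_{u,m}=\sum_{a\in\N^r,\ |a|=m}\frac{x_{a;u}}{\pi(a)},\qquad
\pi(a)=a_1(a_1+a_2)\cdots(a_1+\cdots+a_r).
\end{equation}

The major index of a standard Young tableau is the sum of those $j$ for which $j+1$ lies in a lower row than $j$. Let $N_{\lambda,d}$ be the number of standard tableaux of shape $\lambda$ and major index $d$.

\begin{theorem}\label{known}
\begin{enumerate}
\item[{\rm(i)}] For words $u$ and $v$, we have $I_uI_v=I_{u\sh v}$, where $u\sh v$ is the sum of their shuffles.
\item[{\rm(ii)}] With $s_\lambda$ the Schur polynomial,
\[
\sum_{w\in[n]^r}q^{\maj(w)}z_{w_1}\cdots z_{w_r}
=\sum_{|\lambda|=r}\sum_dN_{\lambda,d}\,q^d\,s_\lambda(z_1,\ldots,z_n).
\]
\item[{\rm(iii)}] The sum of $q^{\maj(w)}$ over the words of length $r$ in which each letter $i$ occurs $\alpha_i$ times is $(q)_r/\prod_i(q)_{\alpha_i}$.
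\end{enumerate}
\end{theorem}

Part (i) is due to Ree \cite{Ree}. Part (ii) follows from the RSK correspondence, under which a word and its recording tableau have the same descents \cite[\S\S7.11, 7.23]{Sta}. Part (iii) is MacMahon's theorem \cite[\S3.4]{And}.

\section{Reparametrizations and iterated integrals}\label{lemmas}

This section has two independent halves. The first shows that a nonzero invariant must contain a standard monomial. The second shows that iterated integrals produce nonzero invariants.

The first lemma rests on the action of logarithmic vector fields on forms of top degree (compare \cite{Dot}).

\begin{lemma}\label{relation}
Let $P$ be an invariant of degree $r$. For $1\le j\le r$, $b\in\N^r$ and $w\in[n]^r$, we have
\begin{equation}\label{rel}
\sum_{I\subset[r],\ |I|=j}(b_I+j)\,c_P(b+1_I;w)=0.
\end{equation}
\end{lemma}
\begin{demo}{Proof}
Write $t^{a-1}=\prod_it_i^{a_i-1}$. Define a linear form $\Phi_w$ on $\C[t_1,\ldots,t_r]$ by $\Phi_w(t^{a-1})=c_P(a;w)$. Then
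\[
P(f)=\sum_w\Phi_w\bigl(f'_{w_1}(t_1)\cdots f'_{w_r}(t_r)\bigr).
\]
Fix $l\ge1$, and let $\phi=t+\varepsilon t^{l+1}$. The derivative of $(f\circ\phi)'$ with respect to $\varepsilon$ at $\varepsilon=0$ is $(t^{l+1}f')'$. Put
\[
D_lF=\sum_{i=1}^r\frac{\partial}{\partial t_i}\bigl(t_i^{l+1}F\bigr).
\]
Differentiating the identity $P(f\circ\phi)=P(f)$, we get
\[
\sum_{a,w}\Phi_w(D_lt^{a-1})\,x_{a;w}=0.
\]
Since $D_l$ commutes with permutations of the $t_i$, the array $\Phi_w(D_lt^{a-1})$ is unchanged by simultaneous permutations of $a$ and $w$. By the uniqueness in (\ref{array}), it vanishes. Thus $\Phi_w\circ D_l=0$ for all $w$ and all $l\ge1$.

Let $e_s$ be the elementary symmetric polynomials in $t_1,\ldots,t_r$, and $e_s^{(i)}$ those in the variables other than $t_i$. Then $e^{(i)}_{j-1}=\sum_{l=1}^j(-t_i)^{l-1}e_{j-l}$. Writing $t_I=\prod_{i\in I}t_i$, we obtain
\begin{align*}
\sum_{l=1}^j(-1)^{l-1}D_l\bigl(e_{j-l}\,t^{b-1}\bigr)
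&=\sum_{i=1}^r\frac{\partial}{\partial t_i}\bigl(t_i^2e^{(i)}_{j-1}\,t^{b-1}\bigr)\\
&=\sum_{|I|=j}\sum_{i\in I}\frac{\partial}{\partial t_i}\bigl(t_i\,t_I\,t^{b-1}\bigr)\\
&=\sum_{|I|=j}(b_I+j)\,t_I\,t^{b-1}.
\end{align*}
Applying $\Phi_w$ gives (\ref{rel}).
\end{demo}

\begin{lemma}\label{lowest}
Let $P$ be a nonzero invariant. Among the monomials occurring in $P$, those of least level are standard.
\end{lemma}
\begin{demo}{Proof}
Let $x_{a;w}$ be such a monomial, with $(a;w)$ ordered and $w\in[n]^r$. We may replace $P$ by its part of degree $r$. Suppose that $x_{a;w}$ is not standard. Then the $j$-th of the $r$ inequalities (\ref{ordered}) is strict for some $j\in[r]$. Put $b=a-1_{[j]}$. Then $b\in\N^r$, and $(b;w)$ is still ordered.

Consider a subset $I=\{i_1<\cdots<i_j\}$ of $[r]$. We have
\[
\ell(x_{b+1_I;w})=\ell(x_{b;w})+(j,0)+\sum_{s=1}^j(2b_{i_s},-w_{i_s}).
\]
Since $(b;w)$ is ordered and $i_s\ge s$, we have $(2b_{i_s},-w_{i_s})\le(2b_s,-w_s)$ for each $s$. Hence $\ell(x_{b+1_I;w})\le\ell(x_{a;w})$. If the inequality is strict, then $c_P(b+1_I;w)=0$ by minimality. If equality holds, then $(b_{i_s},w_{i_s})=(b_s,w_s)$ for all $s$, and so $x_{b+1_I;w}$ is the monomial $x_{a;w}$ itself. This happens at least for $I=[j]$.

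All the numbers $b_I+j$ are positive. So (\ref{rel}) says that a positive multiple of $c_P(a;w)$ vanishes, which is a contradiction.
\end{demo}

We turn to iterated integrals. For $\sigma\in S_r$, write $a\sigma=(a_{\sigma(1)},\ldots,a_{\sigma(r)})$, and similarly for words. For $\omega=\sum_u\omega_uu\in\W_r$, define
\begin{equation}\label{gamma}
\gamma_\omega(a;w)=\sum_{\sigma\in S_r}\frac{\omega_{w\sigma}}{\pi(a\sigma)}.
\end{equation}
By (\ref{expand}), the array (\ref{array}) of $I_{\omega,m}$ is $\gamma_\omega(a;w)/r!$, restricted to $|a|=m$.

\begin{lemma}\label{integral}
If $\omega\in\W$ is nonzero, then $\nu(\omega)$ is finite, and $\ini(\omega)$ is an invariant of weight $\nu(\omega)$.
\end{lemma}
\begin{demo}{Proof}
Words of different lengths contribute polynomials of different degrees. So for the first assertion we may assume that $\omega\in\W_r$. Take $a=(N,N^2,\ldots,N^r)$ and let $N\to\infty$. The ratio
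\[
\frac{a_1\cdots a_r}{\pi(a\sigma)}
=\prod_{j=1}^r\frac{a_{\sigma(j)}}{a_{\sigma(1)}+\cdots+a_{\sigma(j)}}
\]
tends to $1$ if $\sigma$ is the identity, and to $0$ otherwise. Thus $a_1\cdots a_r\,\gamma_\omega(a;w)$ tends to $\omega_w$. Therefore $\gamma_\omega$ is not identically zero, and $\nu(\omega)$ is finite.

Now let $m=\nu(\omega)$. Substitution in the integrals, together with induction on the length of a word, gives $I_\omega(f\circ\phi;T)=I_\omega(f;\phi(T))$. The coefficient of $T^m$ is $I_{\omega,m}(f\circ\phi)$ on the left. It is $\phi'(0)^mI_{\omega,m}(f)$ on the right, since the lower terms vanish.
\end{demo}

\section{Invariants as initial terms}\label{initial}

In this section, we combine the preceding lemmas to produce all the invariants. We then draw two consequences.

Fix $r\ge0$, and define a square rational matrix $A$, indexed by $[n]^r$, by
\[
A_{w,u}=\mbox{the coefficient of $x^w$ in $I_{u,m(w)}$}.
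\]
By (\ref{expand}), this is the sum of $1/\pi(a)$ over the $a\in\N^r$ with $x_{a;u}=x^w$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[{\rm(i)}] The matrix $A$ is invertible. For $w\in[n]^r$, the element $\eta_w=\sum_u(A^{-1})_{u,w}\,u$ satisfies $\nu(\eta_w)=m(w)$. Its initial term
\begin{equation}\label{formula}
P_w=\sum_{u\in[n]^r}(A^{-1})_{u,w}\sum_{a\in\N^r,\ |a|=m(w)}\frac{x_{a;u}}{\pi(a)}
\end{equation}
is the unique invariant which contains $x^w$ with coefficient $1$ and contains no other standard monomial.
\item[{\rm(ii)}] The $P_w$ with $m(w)=m$ form a basis of $E_{\infty,m}$.
\item[{\rm(iii)}] Every nonzero invariant is $\ini(\omega)$ for some $\omega\in\W$. If it has degree $r$, then $\omega$ can be taken in $\W_r$.
\end{enumerate}
\end{theorem}
\begin{demo}{Proof}
Regard $A$ as an endomorphism of $\W_r$, so that $(A\omega)_v$ is the coefficient of $x^v$ in $I_{\omega,m(v)}$. Let $\omega\in\W_r$ be nonzero. By Lemma~\ref{integral}, $\ini(\omega)$ is a nonzero invariant. By Lemma~\ref{lowest}, it contains a standard monomial. Hence there is a word $v\in[n]^r$ with
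\begin{equation}\label{detect}
m(v)=\nu(\omega)\qquad\mbox{and}\qquad(A\omega)_v\ne0.
\end{equation}
In particular $A$ is injective, and thus invertible.

We have $A\eta_w=w$. So for $\omega=\eta_w$, the word $v$ in (\ref{detect}) must be $w$, and $\nu(\eta_w)=m(w)$. Formula (\ref{formula}) now follows from (\ref{expand}). The coefficients of the standard monomials in $P_w$ are entries of $A\eta_w$, so they are as stated. Uniqueness follows from Lemma~\ref{lowest}. This proves (i), and shows that the $P_w$ are linearly independent.

Let $P\in E_{\infty,m}$, and let $\beta_w$ be the coefficient of $x^w$ in $P$. The invariant $P-\sum_{m(w)=m}\beta_wP_w$ contains no standard monomial, so it is zero by Lemma~\ref{lowest}. This proves (ii). Finally, $\omega=\sum_{m(w)=m}\beta_w\eta_w$ satisfies $I_{\omega,m}=P$ and $I_{\omega,m'}=0$ for $m'<m$. This proves (iii).
\end{demo}

\begin{remark}\rm
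Consider the words $12$ and $21$. The combination $I_{12}-I_{21}$ is twice the signed area between an arc and its chord. The coefficient of $T^2$ vanishes, and that of $T^3$ is
\[
\tfrac16P_{21}=\tfrac16(f_1'f_2''-f_2'f_1'')(0).
\]
Among the rearrangements of $1122$, only $w=2121$ has $m(w)=8$. So $P_{2121}$ is proportional to the invariant denoted by $M^8$ in \cite{Me2}.
\end{remark}

Let $\Gamma^\lambda$ denote the Schur functor of a partition $\lambda$.

\begin{corollary}\label{character}
There is an isomorphism of $GL(V)$-modules
\[
E_{\infty,m}\cong\bigoplus_\lambda\bigl(\Gamma^\lambda V^*\bigr)^{\oplus N_{\lambda,\,m-|\lambda|}},
\]
where $\lambda$ runs over the partitions with at most $n$ parts.
\end{corollary}
\begin{demo}{Proof}
The entry $A_{w,u}$ vanishes unless $u$ is a rearrangement of $w$, and so the same holds for $A^{-1}$. Hence the diagonal torus acts on $P_w$ by the character $z_{w_1}\cdots z_{w_r}$, where $z_1,\ldots,z_n$ are its characters on $V^*$. The result follows from Theorem~\ref{main}~(ii) and Theorem~\ref{known}~(ii).
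\end{demo}

Integration cannot be replaced by finitely many differential operations. By a {\em differential process} of order $c$, we mean a rule which assigns an invariant to $s\ge2$ invariants $Q_1,\ldots,Q_s$ of positive weight, the result being a linear combination of products of total derivatives
\[
Q_1^{(c_1)}\cdots Q_s^{(c_s)},\qquad c_1+\cdots+c_s=c.
\]
The coefficients may depend on the weights. The product has order $0$, and the bracket has order $1$. A result related to the next corollary, for special affine invariants of plane curves, appears in \cite{KS}.

\begin{corollary}\label{process}
The invariants cannot all be obtained from finitely many of them by taking linear combinations and applying finitely many differential processes.
\end{corollary}
\begin{demo}{Proof}
We may assume that the given nonconstant invariants are homogeneous in degree. Let $C$ bound the orders of the processes. Choose $C'$ so that the weight $m$ and degree $r$ of each of these invariants satisfy $m+C\le C'r$. This inequality is preserved by the processes, because $s\ge2$ gives
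\[
\sum_{i=1}^sm_i+c+C\le\sum_{i=1}^s(m_i+C)\le C'\sum_{i=1}^sr_i.
\]
On the other hand, let $w=2121\cdots21$ have length $2i$. Then $P_w$ has degree $2i$ and weight $i^2+2i$, which violates the inequality for large $i$.
\end{demo}

\section{The stability}\label{stability}

We now pass from unbounded order to a fixed order $k$. The point is that the expression (\ref{gamma}) is a rational function of each $a_j$ with few poles, so it cannot have many zeros.

\begin{lemma}\label{bound}
Suppose that the monomial $x_{a;w}$ occurs in an invariant of weight $m$. Let $\Sigma=\{a_I:I\subset\{2,\ldots,r\}\}$. Then $a_1\le|\Sigma|$. In particular, $2a_j\le m+1$ for all $j$.
\end{lemma}
\begin{demo}{Proof}
Taking the part of degree $r$ and using Theorem~\ref{main}~(iii), we may assume that the invariant is $\ini(\omega)$, where $\omega\in\W_r$ and $\nu(\omega)=m$. Consider the rational function
\[
g(z)=\gamma_\omega\bigl((z,a_2,\ldots,a_r);w\bigr).
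\]
In each denominator in (\ref{gamma}), the partial sums which involve $z$ have the form $z+s$ with $s\in\Sigma$. There is at least one of them. They are distinct, because $a_2,\ldots,a_r$ are positive. Therefore
\[
g(z)=\frac{h(z)}{\prod_{s\in\Sigma}(z+s)}
\]
for a polynomial $h$ of degree less than $|\Sigma|$.

Since $I_{\omega,m'}=0$ for $m'<m$, we have $g(z)=0$ for $z=1,\ldots,a_1-1$. Since $x_{a;w}$ occurs in $I_{\omega,m}$, we have $g(a_1)\ne0$. So $h$ is a nonzero polynomial with at least $a_1-1$ roots, and $a_1\le|\Sigma|$.

Finally, $\Sigma\subset\{0,1,\ldots,m-a_1\}$, whence $2a_1\le m+1$. Any factor of the monomial can be listed first, so the same bound holds for every $a_j$.
\end{demo}

\begin{theorem}[Stability]\label{stable}
Let $X$ be a complex manifold of dimension $n\ge2$.
\begin{enumerate}
\item[{\rm(i)}] If $m\le2k$, then $E_{k,m}T_X^*=E_{k',m}T_X^*$ for all $k'\ge k$. The $P_w$ with $m(w)=m$ form a basis of $E_{k,m}$, and
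\begin{equation}\label{decomposition}
\Gr E_{k,m}T_X^*\cong\bigoplus_\lambda\bigl(\Gamma^\lambda T_X^*\bigr)^{\oplus N_{\lambda,\,m-|\lambda|}},
\end{equation}
where $\lambda$ runs over the partitions with at most $n$ parts.
\item[{\rm(ii)}] If $m>2k$, then $E_{k,m}T_X^*$ is a proper subbundle of $E_{k+1,m}T_X^*$.
\end{enumerate}
\end{theorem}
\begin{demo}{Proof}
(i) By Lemma~\ref{bound}, an invariant of weight $m\le2k$ has order at most $k$. So $E_{k,m}=E_{\infty,m}$, and we apply Theorem~\ref{main}~(ii) and Corollary~\ref{character}.

(ii) We use the classical iterated brackets (see \cite{Me2}). Define differential polynomials by
\[
\Lambda_1=f_2',\qquad\Lambda_{j+1}=f_1'\Lambda_j'-(2j-1)f_1''\Lambda_j.
\]
Where $f_1'\ne0$, induction gives $\Lambda_j=(f_1')^{2j-1}\,d^jf_2/df_1^j$. Hence $\Lambda_j$, evaluated at $t=0$, is an invariant of weight $2j-1$. It has order $j$, and contains the term $(f_1')^{j-1}f_2^{(j)}$. So $(f_1')^{m-2k-1}\Lambda_{k+1}$ lies in $E_{k+1,m}$ but not in $E_{k,m}$.
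\end{demo}

\begin{corollary}\label{rank}
For $m\le2k$, the rank of $E_{k,m}T_X^*$ is the coefficient of $q^m$ in
\[
\sum_{j\ge0}q^j\prod_{l>j}\frac1{(1-q^l)^{n-1}}.
\]
When $X$ is a surface, this rank is $p(m+1)$.
\end{corollary}
\begin{demo}{Proof}
By Theorem~\ref{main}~(ii) and Theorem~\ref{known}~(iii),
\[
\sum_m\dim E_{\infty,m}\,q^m
=\sum_{\alpha_1,\ldots,\alpha_n\ge0}q^{\alpha_1+s}\,
\frac{(q)_{\alpha_1+s}}{(q)_{\alpha_1}\cdots(q)_{\alpha_n}},
\]
where $s=\alpha_2+\cdots+\alpha_n$. The $q$-binomial theorem gives
\[
\sum_{\alpha_1\ge0}q^{\alpha_1}\frac{(q)_{\alpha_1+s}}{(q)_{\alpha_1}}
=\frac{(q)_s}{(q)_{s+1}}=\sum_{j\ge0}q^{j(s+1)}.
\]
For fixed $j$, the sum over each of $\alpha_2,\ldots,\alpha_n$ is
\[
\sum_{\alpha\ge0}\frac{q^{(j+1)\alpha}}{(q)_\alpha}=\prod_{l>j}\frac1{1-q^l}.
\]
This proves the formula. For $n=2$, the series equals $\sum_{s\ge0}q^s/(q)_{s+1}$. The coefficient of $q^m$ in its $s$-th term counts the partitions of $m+1$ into $s+1$ parts.
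\end{demo}

\begin{remark}\rm
Corollary~\ref{rank} gives rank $74$ for $(n,k,m)=(3,3,6)$ and rank $30$ for $(n,k,m)=(2,4,8)$. These agree with the decompositions found in \cite{Rou} and \cite{Me1} respectively.
\end{remark}

Outside the stable range, the right-hand side of (\ref{decomposition}) is an upper bound. The next lemma controls the difference.

\begin{lemma}\label{defect}
For $l\ge2$, the $GL(V)$-module $E_{l,m}/E_{l-1,m}$ embeds in $V^*\otimes E_{\infty,m-l}$.
\end{lemma}
\begin{demo}{Proof}
For $P\in E_{l,m}$ and $v\in V$, let $\partial_vP(f)$ be the derivative of $P(f+\varepsilon t^lv)$ at $\varepsilon=0$. We have
\[
(f+\varepsilon t^lv)\circ\phi=f\circ\phi+\varepsilon\,\phi'(0)^lt^lv+O(t^{l+1}).
\]
As $P$ has order at most $l$, it follows that $\phi'(0)^l\,\partial_vP(f\circ\phi)=\phi'(0)^m\,\partial_vP(f)$. So $\partial_vP\in E_{\infty,m-l}$. The map sending $P$ to $v\mapsto\partial_vP$ is equivariant, and its kernel is $E_{l-1,m}$.
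\end{demo}

\begin{corollary}
Let $X$ be a surface. If $m>2k$, then
\[
0<p(m+1)-\operatorname{rank}E_{k,m}T_X^*\le m\,p(m-k).
\]
As $m\to\infty$, the rank of $E_{k,m}T_X^*$ is asymptotic to $p(m+1)$, uniformly for $k\ge\sqrt m\log m$.
\end{corollary}
\begin{demo}{Proof}
The difference is positive by Theorem~\ref{stable}~(ii). By Lemmas~\ref{bound} and~\ref{defect}, it is at most the sum of $2p(m-l+1)$ over $k<l\le(m+1)/2$. There are at most $m/2$ terms, and each is at most $2p(m-k)$.

For the second assertion we may assume that $m>2k$. The Hardy--Ramanujan formula \cite[Ch.~5]{And} says that $p(N)\sim e^{c\sqrt N}/(4\sqrt3\,N)$, with $c=\pi\sqrt{2/3}>2$. Also,
\[
\sqrt{m+1}-\sqrt{m-k}\ge\frac{k+1}{2\sqrt{m+1}}\ge\frac12\log m.
\]
Hence $m\,p(m-k)/p(m+1)=O(m^{1-c/2})$, which tends to $0$.
\end{demo}

\section{The stable ring}\label{ring}

The invariants of all orders can be assembled into a single ring, whose structure we now describe.

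\begin{definition}\rm
The {\em stable Demailly--Semple ring} in dimension $n$ is $\mathfrak E_n=\bigoplus_mE_{\infty,m}$.
\end{definition}

By Theorem~\ref{stable}, it agrees with the Demailly--Semple algebra $\bigoplus_mE_{k,m}$ of order $k$ exactly in the weights $m\le2k$.

Give $\W$ the shuffle product, and filter it by $F^m=\{\omega:\nu(\omega)\ge m\}$. Theorem~\ref{known}~(i) shows that $F^m\sh F^{m'}\subset F^{m+m'}$. Call a nonempty word $w$ {\em indecomposable} if $x^w$ is not a product of two standard monomials different from $1$.

\begin{theorem}
\begin{enumerate}
\item[{\rm(i)}] The ring $\mathfrak E_n$ is isomorphic to $\bigoplus_mF^m/F^{m+1}$.
\item[{\rm(ii)}] For any words $u$ and $v$, there is a word $u*v$ with $x^ux^v=x^{u*v}$, and
\begin{equation}\label{product}
P_uP_v=P_{u*v}+\sum_{\ell(x^w)>\ell(x^{u*v})}d^w_{uv}\,P_w.
\end{equation}
Here $w$ runs over rearrangements of the concatenation $uv$. The constants $d^w_{uv}$ are rational and independent of $n$.
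\item[{\rm(iii)}] The ring $\mathfrak E_n$ is generated by the $P_w$ with $w$ indecomposable.
\end{enumerate}
\end{theorem}
\begin{demo}{Proof}
(i) The map $F^m\to E_{\infty,m}$ given by $\omega\mapsto I_{\omega,m}$ has kernel $F^{m+1}$. It is surjective by Theorem~\ref{main}~(iii). These maps respect products by Theorem~\ref{known}~(i).

(ii) By Lemma~\ref{lowest} and Theorem~\ref{main}~(i), $x^u$ is the only monomial of least level in $P_u$, and similarly for $v$. Since the level is additive, $x^ux^v$ is the only monomial of least level in $P_uP_v$, and it has coefficient $1$. It is standard by Lemma~\ref{lowest}. The coefficient of $P_w$ in the expansion of an invariant is the coefficient of $x^w$ in that invariant, which gives (\ref{product}).

The matrix $A$ is block diagonal, with one block for each class of rearrangements. Each block is rational and does not depend on $n$. By (\ref{formula}), the polynomials $P_u$ and $P_v$ are rational and do not depend on $n$, and they involve each letter as many times as $u$ and $v$ do. The assertions about $w$ and $d^w_{uv}$ follow.

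(iii) We use induction on the length of a word and, for a fixed length, descending induction on the level of its standard monomial. A nonempty word which is not indecomposable has the form $u*v$, with $u$ and $v$ shorter. Then (\ref{product}) expresses $P_{u*v}$ in terms of $P_u$, $P_v$ and basis elements of the same length and higher level.
\end{demo}

\end{document}
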